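# The Least Number of Classical Linear Harmonic Oscillators That Describe the Thermodynamic Properties and Displacements of Quantum Solids

Claude

*Autonomous unpublished manuscript*

**Abstract:** Classical oscillators with temperature dependent parameters are known to reproduce the partition function of a quantum harmonic solid when the parameters are fitted to each normal mode. We consider $P$ classical copies of the solid joined by temperature dependent springs that are the same for all modes. One choice of springs reproduces the free energy, the energy and the mean square displacements, with accuracy $\varepsilon$, for every harmonic solid whose frequencies satisfy $\hbar\omega/kT\le X$. We prove that the least possible number of copies is $\kappa(\varepsilon)X+O(\ln^2(X/\varepsilon))$, where $\kappa(\varepsilon)\approx\ln(4/\varepsilon)/2\pi$ is given exactly by an elliptic integral. We also find the order of this number at all temperatures and accuracies with $X\ge2$ and $\varepsilon\le1/2$, and the limiting frequency spectrum of the optimal springs.

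## 1. Introduction

In the harmonic approximation a solid is a system of quantum linear oscillators [1,2]. Umirzakov [3] matched its partition function by classical oscillators having temperature dependent masses or frequencies. His parameters depend on the frequency of each mode, so the spectrum must be known in advance, and his mean square displacements differ from the quantum ones.

Both drawbacks can be avoided, at the price of an error $\varepsilon$, by using $P$ coupled classical copies of the solid. Let $X=\hbar\omega_{\max}/kT$. The ring polymer [2,4] needs $P\approx X/\sqrt{8\varepsilon}$, and fourth order schemes containing the forces [5,6] need $P$ of order $X\varepsilon^{-1/4}$. The closest earlier work is that of Zeng and Manolopoulos [7], extended in [8], who fitted the springs numerically. They observed exponential convergence in $P$ and a large group of degenerate spring frequencies. We know of no proven rate or lower bound for such optimised springs. Rational approximations of thermal functions with free residues [9,10] answer a different question, since they count distinct poles, whereas the number of oscillators is the sum of the residues.

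Here we prove that, for all $X\ge2$ and $0<\varepsilon\le1/2$, the least number $P_*$ of copies satisfies

$$\kappa(\varepsilon)\left[X-\ln\left(1+\frac X\varepsilon\right)\right]-\frac12\;\le\;P_*\;\le\;\kappa(\varepsilon)X+C\ln^2\frac X\varepsilon, \qquad (1)$$

$$\kappa(\varepsilon)=\frac{1-\varepsilon}{\pi}K\!\left(\frac{1-\varepsilon}{1+\varepsilon}\right)=\frac1{2\pi}\ln\frac4\varepsilon+O\!\left(\varepsilon^2\ln\frac1\varepsilon\right), \qquad (2)$$

where $K(\gamma)$ is the complete elliptic integral of the first kind with modulus $\gamma$. We also derive the degeneracy seen in [7], and show that exponential convergence ends when $P$ is of order $X^2$.

Throughout, $\lambda=\ln(1/\varepsilon)$, and $C,c$ denote positive absolute constants that may change from line to line.

## 2. One Quantum Linear Harmonic Oscillator

Let the oscillator have mass $m$ and frequency $\omega$, and put $x=\hbar\omega/kT$. Its partition function, mean square displacement and energy are [2]

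$$Z_{qu}=\frac1{2\sinh(x/2)},\qquad \sigma^2_{qu}=\frac{\hbar}{2m\omega}\coth\frac x2,\qquad U_{qu}=\frac{\hbar\omega}2\coth\frac x2 . \qquad (3)$$

We shall use the expansions

$$2\sinh\frac x2=x\prod_{l\ge1}\left(1+\frac{x^2}{4\pi^2l^2}\right),\qquad \coth\frac x2=\sum_{l\in\mathbb Z}\frac{2x}{x^2+4\pi^2l^2}. \qquad (4)$$

The quantum correction $\ell(x)=\coth(x/2)-2/x$ increases, $\ell(x)/x$ decreases, and $\ell(1)>0.16$. Therefore

$$\max\{0.16\min(x,1),\;1-2/x\}\le\ell(x)<1. \qquad (5)$$

A single classical oscillator of frequency $\Omega=(2kT/\hbar)\sinh(x/2)$ has the partition function $Z_{qu}$ [3]. Giving it the mass $kT/\Omega^2\sigma_{qu}^2$ would correct its displacement too. Both parameters depend on $\omega$, however, and this is the dependence we remove.

## 3. Classical Linear Harmonic Oscillators Coupled by Temperature Dependent Springs

Consider the Hamilton function

$$H=\sum_{j=1}^P\left(\frac{p_j^2}{2gm}+w_j\frac{m\omega^2q_j^2}{2}\right)+\frac m2\left(\frac{kT}{\hbar}\right)^2\sum_{j,l=1}^PA_{jl}q_jq_l . \qquad (6)$$

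Here $g>0$, the weights $w_j>0$ sum to one, and $A$ is symmetric and positive semidefinite. None of them depends on $\omega$.

Let $W=\mathrm{diag}(w_j)$, and let $\nu_j^2$, with $\nu_j\ge0$, be the eigenvalues of $W^{-1/2}AW^{-1/2}$. Gaussian integration gives

$$Z_{cl}=\left(\frac{g^P}{\det W}\right)^{1/2}\prod_{j=1}^P(x^2+\nu_j^2)^{-1/2}. \qquad (7)$$

For $\sigma_{cl}^2=\sum_jw_j\langle q_j^2\rangle$ and $U_{cl}=kT^2\,\partial_T\ln Z_{cl}$ we get

$$\sigma^2_{cl}=\frac{\hbar}{2m\omega}F(x),\qquad U_{cl}=\frac{\hbar\omega}2F(x),\qquad F(x)=-2\frac{d\ln Z_{cl}}{dx}=\sum_{j=1}^P\frac{2x}{x^2+\nu_j^2}. \qquad (8)$$

We consider three accuracy conditions, each imposed for all $0<x\le X$:

$$|F(x)-\coth(x/2)|\le\varepsilon\,\ell(x), \qquad (9)$$

$$|F(x)-\coth(x/2)|\le\varepsilon\coth(x/2), \qquad (10)$$

$$|\ln(Z_{cl}/Z_{qu})|\le\varepsilon X/2 . \qquad (11)$$

Eq. 9 bounds the relative error of the quantum correction, which is the quantity fitted in [7]. Eq. 10 bounds the relative error of $\sigma^2$ and $U$. Eq. 11 concerns the partition function alone.

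Eq. 9 forces exactly one $\nu_j$ to vanish. We then fix $g$ so that $Z_{cl}/Z_{qu}\to1$ as $x\to0$, and integration gives

$$|\ln(Z_{cl}/Z_{qu})|\le\varepsilon x/2 . \qquad (12)$$

Thus Eq. 9 implies the other two conditions.

We define $P_*$ as the least $P$ for which Eq. 9 can hold. Our lower bounds need only Eq. 10, so the results for $P_*$ are also true under that weaker condition. They use a single temperature, so an arbitrary temperature dependence of $g$, $W$ and $A$ would not change them.

## 4. Lower Bounds on the Number of Classical Oscillators

Let $\Pi=\{\mathrm{Re}\,x>0\}$. We call $F$ *positive real of mass $P$* if it is holomorphic with positive real part in $\Pi$, is real on $(0,\infty)$, and satisfies $xF(x)\to2P$ as $x\to+\infty$. By the Herglotz theorem, such a function has a unique representation

$$F(x)=\int_{\mathbb R}\frac{2\,d\mu(y)}{x-iy}, \qquad (13)$$

where $\mu$ is an even positive measure of total mass $P$. The function in Eq. 8 is of this kind.

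**An extremal problem.** Let $F$ be positive real of mass $P$, and suppose $a\le F\le b$ on $(0,Y]$, where $0<a<b$. We bound $P$ by comparing harmonic measures, as in the theory of Zolotarev's problems [11,12]. The result is akin to the Bode–Fano bound for electrical networks [13].

Take the modulus $\gamma=a/b$, and put $K=K(\gamma)$ and $K'=K(\sqrt{1-\gamma^2})$. The function $\mathrm{sn}^{-1}(z/a)$ maps the first quadrant conformally onto the rectangle $(0,K)\times(0,K')$, and maps $[a,b]$ onto its right side [11]. Extend $u(z)=K^{-1}\mathrm{Re}\,\mathrm{sn}^{-1}(z/a)$ to $\Pi$ by reflection. It is continuous, satisfies $0<u\le1$, equals 1 on $[a,b]$ and is harmonic elsewhere. Hence $u$ is superharmonic, and so is $u\circ F$.

The function $u_0(x)=(2/\pi)\,\mathrm{Re}\arcsin(Y/x)$ is bounded and harmonic in $\Pi\setminus(0,Y]$. It equals 1 on the slit and 0 on the imaginary axis. Thus $v=u\circ F-u_0$ is bounded and superharmonic in this domain, with nonnegative lower limits on the boundary, except possibly at $0$ and $\infty$. The extended minimum principle [14] gives $v\ge0$. As $x\to+\infty$ we have $xv(x)\to2P/(aK)-2Y/\pi$. Therefore

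$$P\ge\frac{aK(a/b)}{\pi}\,Y. \qquad (14)$$

Suppose equality holds. Then $v(x)=o(1/x)$, and Hopf's boundary lemma in the variable $1/x$ gives $v\equiv0$. For large real $x$, and hence everywhere, $F$ then equals

$$F_0(x)=a\,\mathrm{sn}\!\left(\frac{2K}\pi\arcsin\frac Yx\right). \qquad (15)$$

Conversely, sn has positive real part in the strip $0<\mathrm{Re}\,z\le K$, and $\mathrm{sn}(K+it)$ is even in $t$ with values in $[1,1/\gamma]$. So $F_0$ continues holomorphically across the slit, lies in $[a,b]$ there, and gives equality in Eq. 14. Hence $F_0$ is the unique extremal function.

**Displacements and energy.** Assume Eq. 10 and put $s=\ln(1+X/\varepsilon)$. We may suppose $s<X$, since otherwise the lower bound in Eq. 1 is trivial.

The function $F(x+s)$ is positive real of mass $P$. Since $\coth(s/2)=1+2\varepsilon/X$, it lies between $1-\varepsilon$ and $1+\varepsilon+3\varepsilon/X$ on $(0,X-s]$. The formula

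$$\frac{dK}{d\gamma}=\frac{\gamma}{1-\gamma^2}\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1-\gamma^2\sin^2t}}\le\frac{\gamma}{1-\gamma^2}$$

gives $|\partial_bK(a/b)|\le1/(b-a)$. Raising $b$ from $1+\varepsilon$ by $3\varepsilon/X$ therefore lowers $K$ by at most $3/(2X)$. Eq. 14 yields

$$P\ge\kappa(\varepsilon)(X-s)-1/2 . \qquad (16)$$

This proves the lower bound in Eq. 1.

**The partition function alone.** Assume only Eq. 11, with $\lambda\ge4$. The average of $F(x+t)$ over $\lambda\le t\le\lambda+X/\lambda$ is positive real of mass $P$. For $0<x\le X-X/\lambda-\lambda$, Eqs. 8 and 11 show that it differs from the same average of $\coth((x+t)/2)$ by at most $2\varepsilon\lambda$. The latter average lies in $[1,1+4\varepsilon]$. By Eqs. 14 and 2,

$$P\ge\kappa(3\varepsilon\lambda)\left(X-\frac X\lambda-\lambda\right)\ge\frac X{2\pi}(\lambda-\ln\lambda-C)-C\lambda^2 . \qquad (17)$$

Thus, for $1\ll\lambda\ll X$, dropping the displacements saves nothing at leading order. A root mean square relative error $\varepsilon$ in $\ell$, the criterion of [7], implies Eq. 11 by the Cauchy–Schwarz inequality, so Eq. 17 covers it too.

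**Very high accuracy.** Let $\lambda\ge C_0X$, where $C_0$ is a sufficiently large absolute constant, and assume Eq. 10 or Eq. 11. Put

$$x_0^2=X^2/2,\qquad \tau(\nu)=\frac{x_0^2}{x_0^2+\nu^2},\qquad \tau_l=\tau(2\pi l).$$

Let $D(\zeta)$ be twice the change of $\ln(Z_{cl}/Z_{qu})$ from $x_0$ to $x=x_0\sqrt{1-\zeta}$. By Eqs. 4 and 7,

$$D(\zeta)=\sum_{n\ge1}\frac{d_n}n\zeta^n,\qquad d_n=\sum_{j=1}^P\tau(\nu_j)^n-\sum_{l\in\mathbb Z}\tau_l^{\,n},\qquad|\zeta|<1 . \qquad (18)$$

Either assumption gives $|D|\le2\varepsilon X$ on $[-1/2,1/2]$. Eq. 4 gives $\sum_l\tau_l\le X$. Taking $\zeta=1/2$ and using $\tau/2\le-\ln(1-\tau/2)\le\tau$, we get $\sum_j\tau(\nu_j)\le4X$. Hence $|d_n|\le4X$, and $|D|\le6X$ for $|\zeta|\le3/4$.

By the two-constants theorem [14], $|D|\le6X\varepsilon^{c_0}$ for $|\zeta|\le1/2$, with an absolute $c_0>0$. Cauchy's estimate gives

$$|d_n|\le6X\,n2^n\varepsilon^{c_0}. \qquad (19)$$

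For an odd integer $L\ge X$ define the polynomial

$$R(\tau)=R_0\!\left(\frac\tau{\tau_L}\right)\prod_{l=0}^L\left(1-\frac\tau{\tau_l}\right)^2,\qquad R_0(\sin^2t)=\left(\frac{\sin Lt}{L\sin t}\right)^2 . \qquad (20)$$

It is the square of a real polynomial, $R(0)=1$, and $R(\tau_l)=0$ for $|l|\le L$. For $|l|>L$,

$$R(\tau_l)\le\min\{1,\tau_L/(L^2\tau_l)\}\le\min\{1,l^2/L^4\}.$$

Counting the terms with $|l|\le L^2/2$, we obtain $\sum_l[1-R(\tau_l)]\ge3L^2/4$.

We have $1/\tau_L\le80L^2/X^2$, and the recurrence for Chebyshev polynomials gives $|R_0(z)|\le[C(1+|z|)]^{L-1}$. So $|R|\le(CL/X)^{8L}$ on $|\tau|=4$, and the $n$-th coefficient of $R$ has modulus at most $4^{-n}(CL/X)^{8L}$. With Eq. 19 this gives

$$P\ge\sum_j[1-R(\tau(\nu_j))]\ge\frac34L^2-12X\varepsilon^{c_0}(CL/X)^{8L}. \qquad (21)$$

Take for $L$ the largest odd integer not exceeding $c_0\lambda/[16\ln(\lambda/X)]$. If $C_0$ is large, then $L\ge X$ and $CL/X\le\lambda/X$, so the last term is at most $12Xe^{-c_0\lambda/2}\le1$. We have therefore proved that

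$$P\ge\frac{c\lambda^2}{\ln^2(\lambda/X)}\qquad\text{for }\lambda\ge C_0X. \qquad (22)$$

## 5. Classical Models That Attain the Lower Bounds

The function $F_0$ is not yet a system of oscillators. Its residues need not be integers, and it approximates 1 rather than $\coth(x/2)$. We remove these two defects in turn. For a positive real function write $r_F=(1-F)/(1+F)$, so that $|r_F|<1$ in $\Pi$.

**Integer residues.** Take positive numbers $x_1,\dots,x_I$, repetitions allowed, and put

$$B(x)=\prod_\alpha\frac{x-x_\alpha}{x+x_\alpha},\qquad\psi(x)=\sum_\alpha\frac1{x+x_\alpha},\qquad\varphi(y)=\sum_\alpha\frac{x_\alpha}{x_\alpha^2+y^2}. \qquad (23)$$

Let $F_1$ be positive real, with an even integer mass $N$, and suppose that

$$\mathrm{Re}\,F_1\ge6\pi\,\mathrm{Re}\,\psi\quad\text{in }\Pi . \qquad (24)$$

The measure representing $6\pi\psi$ in Eq. 13 is $3\varphi\,dy$. Hence the measure $\mu$ of $F_1$ satisfies $d\mu\ge3\varphi\,dy$.

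We replace $\mu$ by $N$ unit masses. Topological constructions of equal weight quadratures appear in [15,16], and integral formulas for derivatives of rational functions in [17]. We prove the version needed here.

Let $\mathcal R$ be the space of rational functions that are bounded at infinity and whose denominator divides $\prod_\alpha(y^2+x_\alpha^2)$. Put

$$\Delta=2\int_y^t\varphi,\qquad J(y,t)=\frac{2\sin\Delta\,(1-\cos\Delta)}{\pi(t-y)^2}.$$

For fixed real $y$, the function $E(t)=e^{i\Delta}$ is a constant multiple of $\prod_\alpha(x_\alpha+it)/(x_\alpha-it)$. For $f\in\mathcal R$, the product $fE$ is holomorphic in the upper half-plane, and $f/E$ in the lower one. Also

$$2\pi i(t-y)^2J=E(2-E)-E^{-1}(2-E^{-1}),\qquad E^{-1}(2-E^{-1})=1+O((t-y)^2).$$

Integrate $fJ$ along the real $t$ axis, passing above $t=y$. The first term contributes zero, and the second contributes its residue $f'(y)$. The same contour gives $\int(2-E-E^{-1})(t-y)^{-2}dt=4\pi\varphi(y)$. This last integrand is symmetric in $y,t$ and dominates $\pi|J|$. Thus

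$$f'(y)=\int J(y,t)f(t)\,dt,\qquad\int|J(y,t)|\,dy\le4\varphi(t). \qquad (25)$$

As a function of $t$, $J$ lies in the finite dimensional space of functions $p(t)/\prod_\alpha(t^2+x_\alpha^2)^2$, where $p$ is a real polynomial of degree at most $4I-2$. Let $\mathcal H$ be the set of even $h$ in this space with $|h|\le2\varphi$ and $\int h=0$. It is nonempty, compact and convex.

For $h\in\mathcal H$, the measure $\mu_h=\mu+h\,dy$ is even, has mass $N$, and dominates $\varphi\,dy$. Its distribution function $M_h$ is strictly increasing. Hence the points

$$y_j=\inf\{y:M_h(y)\ge j-1/2\},\qquad j=1,\dots,N,$$

are symmetric about zero and depend continuously on $h$.

The function $\xi_h(y)=\#\{j:y_j\le y\}-M_h(y)$ is odd almost everywhere, and $|\xi_h|\le1/2$. Put $\tilde h(t)=\int\xi_h(y)J(y,t)\,dy$. This function is even because $J(-y,-t)=-J(y,t)$. Eq. 25 gives $|\tilde h|\le2\varphi$ and, on taking $f=1$, $\int\tilde h=0$. So $h\mapsto\tilde h$ maps $\mathcal H$ into itself, and it is continuous by dominated convergence.

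Brouwer's theorem gives an $h$ with $\tilde h=h$. For this $h$ and every $f\in\mathcal R$, integration by parts and Eq. 25 give

$$\sum_jf(y_j)=\int f\,d\mu_h-\int\xi_hf'\,dy=\int f\,d\mu+\int(h-\tilde h)f\,dy=\int f\,d\mu .$$

Put $Q(x)=\prod_j(x-iy_j)$ and $G=2Q'/Q$. Taking for $f$ the powers of $(x_\alpha-iy)^{-1}$, we see that $G-F_1$ vanishes at all the $x_\alpha$, with their multiplicities. So does $r_G-r_{F_1}$, which is bounded by 2. By the maximum principle,

$$|r_G-r_{F_1}|\le2|B|\quad\text{in }\Pi . \qquad (26)$$

Thus Eq. 24 yields a polynomial $Q$, a product of $N/2$ factors $x^2+y_j^2$, for which Eq. 26 holds.

**Thermal fluctuations.** For $s>0$ put $Q_s(x)=Q(s+x)-Q(s-x)$. This is a real odd polynomial of degree $N-1$, and $Q_s'(0)>0$.

We apply the Hermite–Biehler argument. For $x\in\Pi$ we have $|s+x-iy_j|>|s-\bar x-iy_j|$, and so $|Q(s+x)|>|Q(s-x)|$. Hence all zeros of $Q_s$ are imaginary, and

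$$F(x)=\frac{2Q_s'(x)}{Q_s(x)}=\frac{G(s+x)+\rho\,G(s-x)}{1-\rho},\qquad\rho=\frac{Q(s-x)}{Q(s+x)}, \qquad (27)$$

has the form of Eq. 8 with $P=N-1$. One $\nu_j$ vanishes and the others occur in equal pairs. It is therefore realised by Eq. 6 with $w_j=1/P$ and a circulant matrix $A$, the form used in [7].

Suppose now that $1\le X_1\le s/2$ and $|r_G|\le3\eta$ in the disc $|x-s|\le X_1$, where $\eta$ is below a small absolute constant. Then $|G-1|\le7\eta$ in that disc. For $|x|\le X_1$ it follows that

$$\rho=\exp\left(-\frac12\int_{s-x}^{s+x}G\right)=e^{-x+\delta(x)},\qquad|\delta(x)|\le7\eta|x| .$$

On the circle $|x|=1$ and on $[1,X_1]$, this gives $|\rho-e^{-x}|\le C\eta$, while $|1-e^{-x}|\ge c$. So $|F-\coth(x/2)|\le C\eta$ on both sets.

In the unit disc, $\rho=1$ only at $x=0$, where $F$ and $\coth(x/2)$ have simple poles with the same residue. Their difference is odd and holomorphic there. The Schwarz lemma and Eq. 5 give

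$$|F(x)-\coth(x/2)|\le C\eta\,\ell(x),\qquad0<x\le X_1 . \qquad (28)$$

**Model 1.** Let $M$ be the least integer with $\eta=3^{-M}\le\varepsilon/(C_1X)$, where $C_1$ is a large absolute constant. Put $s=100M$ and $Y=X+s$. For the $x_\alpha$ take $s,2s,4s,\dots$, up to the first term that is at least $Y$, each repeated $M$ times. Then $|B|\le\eta$ on $[s,Y]$ and in the disc $|x-s|\le s/2$, and $0<\mathrm{Re}\,\psi\le1/50$ in $\Pi$.

Take $F_0$ from Eq. 15 with $a=1-\varepsilon$ and $b=1+\varepsilon$, and define $F_1$ by

$$r_{F_1}=r_{F_0}\exp(-50\psi-\chi/x). \qquad (29)$$

Expansion at infinity gives its mass,

$$N=\kappa(\varepsilon)Y+(50I+\chi)/4 . \qquad (30)$$

Choose $\chi\in[2Ms,2Ms+8]$ so that $N$ is an even integer. Eq. 24 holds because

$$\mathrm{Re}\,F_1\ge\frac{1-|r_{F_1}|}{1+|r_{F_1}|}\ge\tanh(25\,\mathrm{Re}\,\psi)\ge23\,\mathrm{Re}\,\psi . \qquad (31)$$

We thus obtain $Q$, $G$ and the model of Eq. 27. It remains to check Eq. 9.

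*The range $x\le s/2$.* In the disc $|x-s|\le s/2$ we have $\mathrm{Re}(\chi/x)\ge4M/3$, so $|r_{F_1}|\le\eta$. By Eq. 26, $|r_G|\le3\eta$ there. Eq. 28 with $X_1=s/2$ gives Eq. 9.

*The range $s/2\le x\le X$.* First consider $F_1$ on $[s,Y]$. Write $e_0=F_0-1$ and $\vartheta=\exp(-50\psi-\chi/x)$. Since $|e_0|\le\varepsilon$,

$$|F_1-1|=\left|\frac{2\vartheta e_0}{2+(1-\vartheta)e_0}\right|\le\frac{2\vartheta\varepsilon}{1+\vartheta}\le\varepsilon\sqrt\vartheta .$$

Also $r_{F_1}\ge-1/5$ on this interval, so Eq. 26 gives $|G-F_1|\le7\eta$. Therefore

$$|G(x)-1|\le\varepsilon e^{-\chi/(2x)}+7\eta\le0.6,\qquad s\le x\le Y . \qquad (32)$$

Now let $s/2\le x\le X$ and $t=\max(s,|s-x|+1)$. The interval $[t,s+x]$ lies in $[s,Y]$ and has length at least $s/2$. As $G\ge0.4$ there, $Q(t)/Q(s+x)\le e^{-s/10}\le\eta$.

The polynomial $Q$ is even, nonnegative and convex on the real line, so both $Q(s-x)$ and $|Q'(s-x)|$ are at most $Q(t)$. Thus $0\le\rho\le\eta$ and $|\rho\,G(s-x)|\le2\eta$. Moreover $\coth(x/2)-1\le\eta$.

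Using Eqs. 27 and 32, together with $s+x\le3x$, $\chi\ge200$ and $x\ge50$, we find

$$|F(x)-\coth(x/2)|\le\varepsilon e^{-33/x}+12\eta\le\varepsilon\left(1-\frac3x\right)+\frac\varepsilon X\le\varepsilon\,\ell(x).$$

So Eq. 9 holds on all of $(0,X]$.

Finally, $M$, $s$ and $\kappa(\varepsilon)$ are $O(\ln(X/\varepsilon))$, while $I$ and $\chi$ are $O(\ln^2(X/\varepsilon))$. Eq. 30 gives $P\le\kappa(\varepsilon)X+C\ln^2(X/\varepsilon)$. This completes the proof of Eq. 1.

**Model 2.** Let $\lambda\ge C_0X$. Put $M=\lceil4\lambda/\ln(\lambda/X)\rceil$ and $s=100M$, and take $I=M$ points $x_\alpha=s$. Define

$$r_{F_1}=B\exp(-50\psi-\chi/x),$$

with $\chi\in[0,8]$ chosen so that the mass $N=(2Ms+50M+\chi)/4$ is an even integer. Eq. 31 holds as before.

Since $M/X\ge\sqrt{\lambda/X}$, we have $X\le s/2$, and $|B|\le(X/s)^M\le\varepsilon^2$ in the disc $|x-s|\le X$. Eq. 26 gives $|r_G|\le3\varepsilon^2$ there. Eq. 28 with $\eta=\varepsilon^2$ and $X_1=X$ now gives Eq. 9, with $P\le CM^2$. This matches Eq. 22.

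For $\lambda\le C_0X$, Eq. 1 gives $P_*\le CX\lambda$. For the reverse bound when $X\ge6$, apply Eq. 14 to $F(x+X/2)$. On $(0,X/2]$ this function differs from 1 by at most $\varepsilon'=\varepsilon+3/(e^{X/2}-1)\le2/3$. Hence $P_*\ge\kappa(\varepsilon')X/2\ge cX\min(\lambda,X)\ge cX\lambda$. When $X<6$, the product $X\lambda$ is bounded and $P_*\ge1$ suffices.

We have thus shown that, for all $X\ge2$ and $\varepsilon\le1/2$,

$$c\,\frac{\lambda(X+\lambda)}{\ln^2(2+\lambda/X)}\le P_*\le C\,\frac{\lambda(X+\lambda)}{\ln^2(2+\lambda/X)} . \qquad (33)$$

In particular, the exponent 2 in the remainder of Eq. 1 cannot be lowered.

**Frequencies of the optimal springs.** Fix $\varepsilon$, let $X\to\infty$, and take any models that obey Eq. 10 with $P/X\to\kappa(\varepsilon)$. The measures $X^{-1}\sum_j\delta_{\nu_j/X}$ have bounded mass. Along any vaguely convergent subsequence, $F(Xz)$ tends to a positive real function of mass at most $\kappa(\varepsilon)$, with values in $[1-\varepsilon,1+\varepsilon]$ on $(0,1]$.

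By Eq. 14 and its equality case, no mass is lost and the limit is $F_0$ with $Y=1$. This function is meromorphic away from zero, imaginary on the imaginary axis, and bounded on $(0,1]$, so its measure is carried by its poles. The poles of sn lie at the odd multiples of $iK'$, modulo $2K$, and have residues $\pm1/\gamma$. Consequently, in the sense of weak convergence,

$$\frac1X\sum_j\delta_{\nu_j/X}\to\sum_{n\ge1}\frac{\pi(1+\varepsilon)}{2K}\,z_n\sqrt{1+z_n^2}\;\delta_{z_n},\qquad z_n=\frac1{\sinh[(2n-1)\pi K'/(2K)]}, \qquad (34)$$

with the modulus $\gamma=(1-\varepsilon)/(1+\varepsilon)$.

Thus the optimal spring frequencies $\nu_jkT/\hbar$ must gather into degenerate groups. If we then let $\varepsilon\to0$, the $n$-th group contains the fraction $8/[\pi^2(2n-1)^2]$ of the oscillators and lies at $4\omega_P/[\pi(2n-1)]$, where $\omega_P=PkT/\hbar$. The first group, at about $1.27\,\omega_P$, is consistent with the one found numerically just above $\omega_P$ in [7].

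## 6. The Systems of Quantum and Classical Oscillators Describing a Solid

Consider a solid with $\mathcal N$ vibrational coordinates $q_\alpha$, masses $m_\alpha$ and a positive definite quadratic potential $V$. No periodicity is assumed. Let its frequencies be at most $\omega_{\max}$, and let $E_0=\sum_\alpha\hbar\omega_\alpha/2$ be its zero point energy.

Choose a lowest temperature $T_0$ with $X=\hbar\omega_{\max}/kT_0\ge2$, and take $P$, $g$ and $A$ from Model 1. The classical system consists of $P$ copies $\mathbf q_1,\dots,\mathbf q_P$ of the solid, with

$$\bar H=\sum_{j=1}^P\left[\sum_\alpha\frac{p_{j\alpha}^2}{2gm_\alpha}+\frac{V(\mathbf q_j)}P\right]+\frac12\left(\frac{kT}\hbar\right)^2\sum_{j,l}A_{jl}\sum_\alpha m_\alpha q_{j\alpha}q_{l\alpha}. \qquad (35)$$

Each copy keeps the original interatomic potential, and the springs join only copies of the same atom. No normal modes are needed to write $\bar H$ down.

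To analyse it, pass to mass weighted coordinates and apply to every copy the orthogonal transformation that diagonalises $V$. The kinetic and spring terms keep their form, so $\bar H$ splits into $\mathcal N$ systems of the type of Eq. 6.

For all $T\ge T_0$, Eqs. 9 and 12 then bound the errors of the free energy $\mathcal F$, the energy $U$ and the entropy $S$:

$$|\mathcal F_{cl}-\mathcal F_{qu}|\le\varepsilon E_0,\qquad|U_{cl}-U_{qu}|\le\varepsilon E_0,\qquad T|S_{cl}-S_{qu}|\le2\varepsilon E_0 . \qquad (36)$$

Since $A$ is circulant, all copies have the same covariance matrix $\Gamma_{cl}$ of displacements. By Eq. 10 it satisfies, in the sense of quadratic forms,

$$(1-\varepsilon)\Gamma_{qu}\le\Gamma_{cl}\le(1+\varepsilon)\Gamma_{qu}. \qquad (37)$$

Conversely, Eq. 37 for all such solids implies Eq. 10. So Eqs. 1 and 33 give the least number of copies for solids of any size.

Suppose instead that the whole partition function is required within a factor $e^{\pm\delta}$, where $\delta\le1$. Taking all frequencies equal shows that this is equivalent to Eq. 11 with $\varepsilon=2\delta/(\mathcal NX)$. By Eqs. 1 and 17, the least number of copies is

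$$(1+o(1))\,\frac X{2\pi}\ln\frac{\mathcal NX}\delta\qquad\text{as }X\to\infty\text{ with }\ln(\mathcal N/\delta)=o(X). \qquad (38)$$

The usual ring polymer, whose error in $\ln Z$ is about $x^3/(48P^2)$ per mode, needs about $(\mathcal NX^3/48\delta)^{1/2}$ copies for the same purpose.

## 7. Conclusions

The following statements have been proved.

1. One system of temperature dependent springs reproduces the free energy, energy, entropy and displacement correlations of every quantum harmonic solid with frequencies up to $\omega_{\max}$, in the sense of Eqs. 36 and 37. The spectrum of the solid need not be known.

2. The least number of classical oscillators per mode is $\kappa(\varepsilon)X+O(\ln^2(X/\varepsilon))$. It is asymptotic to $\kappa(\varepsilon)X$ whenever $X\to\infty$ and $\ln(1/\varepsilon)=o(X)$. For $\varepsilon=10^{-2}$, $10^{-4}$ and $10^{-6}$, Eq. 2 gives the coefficients 0.95, 1.69 and 2.42, against about 3.5, 35 and 354 for the usual ring polymer.

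3. The least error is $\exp[-(2\pi+o(1))P/X]$ for $X\ll P\ll X^2$. At fixed $X$ and $P\to\infty$, its logarithm is only of order $-\sqrt P\ln P$.

4. At fixed accuracy and low temperature, the optimal spring frequencies have the discrete distribution of Eq. 34.

The upper bounds concern harmonic solids. They come from a fixed point argument, and their absolute constants have not been optimised. The lower bounds concern models of the form of Eq. 6 and do not cover schemes with force terms or non-equilibrium thermostats. When $\ln(1/\varepsilon)$ is of order $X$ or larger, the least number is determined only up to a constant factor.
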